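# On the hidden walls of Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wall of the Mori chamber decomposition is *hidden* if the stable base locus does not change across it. We show that Fano manifolds can hide any finite collection of rational walls. For every Picard rank $\rho\ge 2$ and every $h$, we construct a Fano manifold of dimension $O((\log h)^4)$ with a full-dimensional cone of divisors on which the stable base locus is constant, while every rational hyperplane of height at most $h$ cuts the cone along walls. In particular, a Sarkisov link from a Fano $n$-fold of Picard rank two can contain $\exp(cn^{1/4})$ flips. In the opposite direction, we give a singly exponential bound for the heights of the walls, and for the number of Mori chambers, of any Fano manifold in terms of its dimension and the degrees of ample generators of its Picard group.

## 1. Introduction

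The effective cone of a *Mori dream space* [HK00] is the support of a fan, the *Mori chamber decomposition*, whose maximal cones correspond to the $\mathbb Q$-factorial birational contractions of the variety. Grouping divisors by their stable base loci gives the coarser *stable base locus decomposition*. The latter can be read from subvarieties of the given variety, and it is the one usually computed for moduli spaces, as in [CC10], [ABCH13]. We call a wall between two Mori chambers *hidden* if the stable base locus is the same on its two sides.

Laface, Massarenti and Rischter [LMR18] asked to what extent the coarse decomposition determines the fine one. They found hidden walls on toric varieties of Picard rank three, and constructed a $\mathbb Q$-factorial projective variety of Picard rank two with one hidden wall. They also gave criteria excluding hidden walls in Picard rank two.

In this paper we answer their question for *Fano manifolds*, that is, smooth projective varieties with ample anticanonical class. These are Mori dream spaces by [BCHM10, Corollary 1.3.2]. They form finitely many families in each dimension, so the problem is quantitative: which walls can be hidden, and how many? In Section 4 we prove the following.

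**Theorem 1.1.** *For every $\rho\ge2$ there is a constant $C_\rho$ with the following property. For every integer $h\geq 2$ there are a Fano manifold $X$ of Picard rank $\rho$ and dimension $n\le C_\rho(\log h)^4$, and a basis $D_0,\dots,D_{\rho-1}$ of $\operatorname{Pic}(X)$ spanning a cone $\mathcal C\subset\operatorname{Eff}(X)$, such that:*

1. *all $\mathbb Q$-divisors in the interior $\mathcal C^\circ$ have the same stable base locus, which has codimension at least two;*
2. *for every non-zero homomorphism $\gamma\colon\operatorname{Pic}(X)\to\mathbb Z$ with $|\gamma(D_i)|\le h$ for all $i$, the set $\gamma^\perp\cap\mathcal C^\circ$ is covered by walls;*
3. *$\operatorname{Pic}(X)$ has a basis of ample classes $L_i$ with $L_i^n\le n^{3n}$.*

*In particular, one stable base locus chamber of $X$ contains more than $h^{\rho-1}\ge\exp(c_\rho n^{1/4})$ open Mori chambers, where $c_\rho>0$ depends only on $\rho$.*

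Hence every finite rational polyhedral subdivision of an orthant is refined by the Mori chamber decomposition of a Fano manifold, inside a single stable base locus chamber. In Picard rank two this gives long Sarkisov links, in the sense of [HM13].

**Corollary 1.2.** *There is a constant $c>0$ such that, for infinitely many $n$, some Fano manifold of dimension $n$ and Picard rank two is the source of a Sarkisov link with at least $\exp(cn^{1/4})$ flips, all corresponding to hidden walls.*

In Section 5 we prove that the walls of any Fano manifold, hidden or not, belong to an explicit finite list that depends only on numerical data.

**Theorem 1.3.** *Let $X$ be a Fano manifold of dimension $n$ and Picard rank $\rho\geq 2$, and let $\gamma\colon\operatorname{Pic}(X)\to\mathbb Z$ be a surjective homomorphism vanishing on a wall. Then*
$$|\gamma(L)|\le (n^{2n}L^n)^{5n}$$
*for every ample line bundle $L$. If $N^1(X)$ is spanned by ample line bundles with $L^n\le d$, then $X$ has at most $(n^{2n}d)^{10n\rho^2}$ Mori chambers.*

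To compare the two theorems, let $M_\rho(n)$ be the largest number of Mori chambers of a Fano manifold of Picard rank $\rho$ and dimension at most $n$ whose Picard group is generated by ample classes of degree at most $n^{3n}$. For large $n$ they give
$$\exp(c_\rho n^{1/4})\le M_\rho(n)\le\exp(50\rho^2n^2\log n),$$
after decreasing $c_\rho$ if necessary. So the growth is exponential in a power of $n$, and hidden walls alone produce growth of this kind. We do not determine the optimal power, and we do not remove the degree $d$ from Theorem 1.3.

In Section 3 we give simpler examples, in which there is only one non-empty stable base locus.

**Theorem 1.4.** *For all $\rho\ge2$ and $k\ge3$ there is a Fano manifold $X_k$ of Picard rank $\rho$ with at least $k$ Mori chambers, on which all effective non-nef divisors have the same smooth irreducible stable base locus. In a suitable basis of $\operatorname{Pic}(X_k)$, the stable base locus decomposition does not depend on $k$.*

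Our examples are projective bundles over Grassmannians, or over their products with projective spaces. Their Cox rings contain the invariants of a representation of $SL_k$, and the hidden walls come from points of this representation fixed by a one-parameter subgroup. Derksen and Makam [DM20] used stabilizers of tensors of order three to obtain exponential lower bounds for degrees of invariants, and the exponential growth in Theorem 1.1 has the same origin.

Theorem 1.3 has two ingredients. The first is a bound for local Cartier indices through normalized volumes, for which we follow Han, Qi and Zhuang [HQZ25] and Xu and Zhuang [XZ21]. The second is a rationality theorem that is polynomial in the local indices, Proposition 5.3. Using their least common multiple instead would give only a doubly exponential bound.

We work over $\mathbb C$, and $\mathbb P(\mathcal E)$ denotes the bundle of lines in $\mathcal E$.

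## 2. Mori chambers, stable base loci and orbit cones

Let $X$ be a smooth Mori dream space of Picard rank $\rho$. By [HK00, Proposition 1.11], the maximal cones of its Mori chamber decomposition are
$$\lambda=g^*\operatorname{Nef}(Y)+\sum_i\mathbb R_{\ge0}E_i. \tag{2.1}$$
Here $g\colon X\dashrightarrow Y$ is a birational contraction to a $\mathbb Q$-factorial Mori dream space, the $E_i$ are the divisors contracted by $g$, and $N^1(X)=g^*N^1(Y)\oplus\bigoplus_i\mathbb RE_i$. We call these cones *Mori chambers*. A *wall* is a common facet of two of them. The stable base locus $\mathbf B(D)$ is constant on the interior of each Mori chamber.

Let $\mathcal R(X)$ be the Cox ring. The *orbit cone* $\omega(\bar x)$ of a point $\bar x\in\operatorname{Spec}\mathcal R(X)$ is generated by the degrees of the homogeneous elements not vanishing at $\bar x$. The smallest cone of the Mori chamber decomposition containing a class $D$ is
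$$\lambda(D)=\bigcap_{D\in\omega(\bar x)}\omega(\bar x), \tag{2.2}$$
see [HK00] and [ADHL15, Section 3.3.4]. If $\bar x$ lies over a point $x\in X$, then directly from the definitions
$$x\notin\mathbf B(D)\iff D\in\omega(\bar x). \tag{2.3}$$
Points of the irrelevant locus contribute to (2.2) but not to (2.3).

**Lemma 2.1.** *An orbit cone of dimension less than $\rho$ meets the interior of no Mori chamber. Its intersection with the interior of $\operatorname{Eff}(X)$ is therefore covered by walls.*

*Proof.* If $D$ is interior to a Mori chamber $\lambda$, then $\lambda(D)=\lambda$. By (2.2), every orbit cone containing $D$ contains $\lambda$. $\square$

## 3. Examples

Fix $\rho\ge2$ and $N>k\ge2$. Put $V=\mathbb C^k$ and
$$B=\operatorname{Gr}(k,N)\times(\mathbb P^{N-1})^{\rho-2},$$
where $\operatorname{Gr}(k,N)$ parametrizes $k$-dimensional subspaces of $\mathbb C^N$. Let $H_1$ be the Plücker class, let $H_2,\dots,H_{\rho-1}$ be the hyperplane classes of the other factors, and put $H=\sum H_l$. Let $\mathcal U$ be the tautological subbundle. A representation $T$ of $GL(V)$ gives an associated bundle $T(\mathcal U)$.

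Given finitely many representations $T_i$ and classes $M_i\in\operatorname{Pic}(B)$, set
$$\mathcal E=\bigoplus_iT_i(\mathcal U)(-M_i),\qquad \pi\colon X=\mathbb P(\mathcal E)\to B.$$
Assume that $r=\operatorname{rk}\mathcal E\ge2$. Let $\xi$ be the class of $\mathcal O_X(1)$ and put $\xi_i=\xi-M_i$. The classes $\xi,H_1,\dots,H_{\rho-1}$ form a basis of $\operatorname{Pic}(X)$, and
$$-K_X=r\xi+NH+c_1(\mathcal E). \tag{3.1}$$

Consider the group $G=GL(V)\times\mathbb G_m^{\rho-2}\times\mathbb G_m$, with elements $\sigma=(g,t_2,\dots,t_{\rho-1},s)$, and write $t_1=\det g$. To a class $D=m\xi+\sum m_lH_l$ we attach the character $\chi_D(\sigma)=s^m\prod t_l^{m_l}$. Let $G$ act on
$$W=\operatorname{Hom}(V,\mathbb C^N)\times(\mathbb C^N)^{\rho-2}\times\bigoplus_iT_i$$
by
$$\sigma\cdot\big(\alpha,(y_l),(e_i)\big)=\big(\alpha g^{-1},\ (t_l^{-1}y_l),\ (\chi_{\xi_i}(\sigma)^{-1}g\,e_i)\big).$$

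**Lemma 3.1.** *We have $\mathcal R(X)=\mathbb C[W]^{SL(V)}$. Its elements of degree $D$ are the polynomials $f$ with $f(\sigma w)=\chi_D(\sigma)^{-1}f(w)$ for all $\sigma$ and $w$.*

*Proof.* Let $W^\circ$ be the open set where $\alpha$ is injective, every $y_l$ is non-zero, and some $e_i$ is non-zero. The pairs $(\alpha,(y_l))$ satisfying the first two conditions form a principal bundle over $B$. It associates $\mathcal U$ to the representation $V$, and $\mathcal O(-H_l)$ to the character $t_l$. Hence $W^\circ$ is a principal $G$-bundle over $X$, and sections of $D$ are functions on $W^\circ$ with the stated transformation rule.

These functions extend to $W$, since $W\setminus W^\circ$ has codimension at least two. Finally, the $\chi_D$ are all the characters of the torus $G/SL(V)$. $\square$

Thus every $w\in W$ has an orbit cone $\omega(w)$, and (2.3) applies to the points of $W^\circ$.

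*Proof of Theorem 1.4.* Take $N=k^2-2$ and
$$\mathcal E=\mathcal U^{\oplus(k-1)}\oplus\mathcal U(-H)^{\oplus(k-2)}.$$
Write $u_1,\dots,u_{k-1},v_1,\dots,v_{k-2}\in V$ for the corresponding components of a point of $W$. By the first fundamental theorem for $SL(V)$ [We39], the Cox ring has the following generators.

| generators | degree |
|---|---|
| maximal minors of $\alpha$ | $H_1$ |
| coordinates of $y_l$ | $H_l$ |
| coordinates of $\alpha(u_i)$ | $\xi$ |
| coordinates of $\alpha(v_i)$ | $\xi-H$ |
| determinants of $k-j$ of the $u_i$ and $j$ of the $v_i$, for $1\le j\le k-2$ | $\delta_j=k\xi-jH-H_1$ |

Since $\delta_j=k(\xi-H)+(k-j)H-H_1$, we get $\operatorname{Eff}(X)=\langle H_1,\dots,H_{\rho-1},\xi-H\rangle$.

At a point of $W^\circ$ where some $v_i\ne0$, the orbit cone is the whole effective cone. At a point of $W^\circ$ where all the $v_i$ vanish, it is $\langle H_1,\dots,H_{\rho-1},\xi\rangle$. So the latter cone is $\operatorname{Nef}(X)$, and every other effective class has stable base locus $\mathbb P(\mathcal U^{\oplus(k-1)})$. By (3.1),
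$$-K_X=r\xi+(2k-2)H-(2k-3)H_1,$$
which is ample.

Now take $\alpha=0$ and all $y_l\neq 0$. Let $u_1,\dots,u_{k-j},v_1,\dots,v_j$ be a basis of $V$, and let the other vectors be zero. The orbit cone of this point is $\tau_j=\langle\delta_j,H_2,\dots,H_{\rho-1}\rangle$, of dimension $\rho-1$.

The segment $\xi-tH_1$, for $0<t<1$, consists of big non-nef classes. It crosses the relative interior of $\tau_j$ transversally at $t=(j+1)/k$. By Lemma 2.1 and the convexity of chambers, a general nearby segment meets at least $k-1$ Mori chambers other than the nef cone. $\square$

**Example 3.2.** Let $\rho=2$. By (2.2), every ray of the Mori chamber decomposition contains the degree of a generator. So the rays of $X_k$ are exactly
$$H,\quad \xi,\quad \xi-\tfrac2kH,\quad\xi-\tfrac3kH,\quad\dots,\quad\xi-\tfrac{k-1}kH,\quad\xi-H.$$
Only the wall $\xi$ is not hidden. The first case is the Fano manifold $\mathbb P(\mathcal U^{\oplus2}\oplus\mathcal U(-1))$ over $\operatorname{Gr}(3,7)$.

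## 4. Fano manifolds with prescribed walls

In this section we prove Theorem 1.1. Let $\ell$ be the least integer with $2^\ell\ge(4\rho+3)h$, and put
$$k=2\rho^2(\ell+2),\qquad r_0=k^3+2k,\qquad N=(3\rho+3)r_0,\qquad c=\rho+2.$$
Consider the representation of dimension $r_0$
$$T=V\oplus\operatorname{Hom}(V\otimes V,V)\oplus V^*.$$
We apply the construction of Section 3 with $T_0=\dots=T_{\rho-1}=T$, with $M_0=0$, and with $M_l=cH_l$ for $1\le l\le\rho-1$. Then $r=\rho r_0$, and $\xi_0=\xi$ together with the $\xi_l=\xi-cH_l$ is a basis of $N^1(X)$. The basis of $\operatorname{Pic}(X)$ in the theorem will be
$$D_0=\xi-H,\qquad D_l=D_0-H_l\quad(1\le l\le\rho-1).$$
Up to a positive factor, the classes in $\mathcal C^\circ$ are
$$D=\xi-\sum_lx_lH_l,\qquad x_l>1,\quad\sum_lx_l<\rho. \tag{4.1}$$

Put $\mathcal F=T(\mathcal U)^\vee=\mathcal U^\vee\oplus(\mathcal U\otimes\mathcal U\otimes\mathcal U^\vee)\oplus\mathcal U$. The bundles $\mathcal U^\vee$ and $\mathcal U(H_1)\cong\bigwedge^{k-1}\mathcal U^\vee$ are globally generated. Hence so are $\mathcal F(2H_1)$ and $\mathcal F^\vee(H_1)$. In particular, $\mathcal F$ is a subbundle of a direct sum of copies of $\mathcal O(H_1)$.

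**Lemma 4.1.** *The variety $X$ is a Fano manifold of dimension $n\le18\rho k^4$, and $\operatorname{Pic}(X)$ has a basis of ample classes of degree at most $n^{3n}$.*

*Proof.* The class $\eta=\xi+2H_1$ is base point free and $\pi$-ample. So every combination of $\eta,H_1,\dots,H_{\rho-1}$ with positive coefficients is ample. Since $c_1(T(\mathcal U))=k^2H_1$, formula (3.1) gives
$$-K_X=r\eta+(2\rho+1)r_0H+(\rho k^2-2\rho r_0)H_1,$$
which is such a combination. Moreover
$$n=k(N-k)+(\rho-2)(N-1)+r-1\le2kN\le18\rho k^4.$$

The classes $L_0=\eta+H$ and $L_l=L_0+H_l$ form an ample basis. Let $L$ be one of them. Then $\pi_*L$ is a rank $r$ subsheaf of a direct sum of copies of $\mathcal O((c+5)H)$, and a general projection embeds it in $r$ copies. Sections of $jH$ restrict to polynomials of degree at most $j(k+\rho)$ on the open Schubert cell of $B$. Therefore
$$h^0(X,mL)\le(m+1)^{r-1}\big(m(c+5)(k+\rho)+1\big)^{\dim B}.$$
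It follows that $L^n\le n!\,\big((c+5)(k+\rho)\big)^n\le n^{3n}$. $\square$

For $1\le l\le\rho-1$, let $Z_l\subset X$ be the projective subbundle $\{e_l=0\}$. It has codimension $r_0$.

**Lemma 4.2.** *Every $\mathbb Q$-divisor $D\in\mathcal C^\circ$ has stable base locus $Z_1\cup\dots\cup Z_{\rho-1}$.*

*Proof.* Write $D$ as in (4.1), and let $m>0$ be sufficiently divisible. Sections of $mD$ on $Z_l$ are sections on $B$ of
$$\operatorname{Sym}^m\Big(\bigoplus_{i\ne l}\mathcal F(M_i)\Big)\Big(-m\sum_jx_jH_j\Big).$$
This is a subbundle of a direct sum of line bundles in which $H_l$ has coefficient at most $m(1-x_l)<0$. So it has no non-zero section, and $Z_l\subset\mathbf B(D)$.

Now let $w\in W^\circ$ satisfy $e_l\ne0$ for all $l\ge1$. The cone $\omega(w)$ contains every $H_l$. It also contains $\xi_l+2H_1$ for every $l\geq1$, because $\mathcal F(2H_1)$ is globally generated.

Since $2+\sum x_l<c$, there are positive numbers $a_1,\dots,a_{\rho-1}$ with sum $1$ such that $ca_1\ge x_1+2$ and $ca_l\ge x_l$ for $l\geq 2$. Then $D-\sum a_l(\xi_l+2H_1)$ is a non-negative combination of the $H_l$. Hence $D\in\omega(w)$, and (2.3) concludes the proof. $\square$

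The walls come from the next proposition. We view a point of $T$ as a vector, a multiplication and a linear form. Repeated multiplication then produces invariants of degree about $2^\ell$ that involve only $O(\ell)$ basis vectors.

**Proposition 4.3.** *Let $\gamma\colon\operatorname{Pic}(X)\to\mathbb Z$ be a non-zero homomorphism with $|\gamma(\xi_i)|\le2^\ell$ for all $i$. Then there is $w\in W$ such that*
$$\langle\xi_0,\dots,\xi_{\rho-1}\rangle\cap\gamma^\perp\ \subset\ \omega(w)\ \subset\ \gamma^\perp.$$

*Proof.* Put $b_i=\gamma(\xi_i)$, and let $P$ be the set of pairs $(i,j)$ with $b_i>0>b_j$. The cone on the left is generated by the classes
$$\xi_i\quad(b_i=0),\qquad\qquad |b_j|\,\xi_i+b_i\,\xi_j\quad((i,j)\in P). \tag{4.2}$$

Let $S$ be the set of positive integers of the form $\lfloor|b_i|/2^s\rfloor$ or $\lceil|b_i|/2^s\rceil$, with $0\le s\le\ell$. It has at most $2\rho(\ell+1)$ elements, and it contains $1$ and every non-zero $|b_i|$. If $m\in S$ and $m\ge2$, then $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ belong to $S$.

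Since $\rho|S|+|P|<k$, we may choose a basis of $V$ consisting of vectors
$$a_{i,m}\quad(0\le i\le\rho-1,\ m\in S),\qquad\qquad z_{ij}\quad((i,j)\in P),$$
and at least one further vector. Define $e_i=(u_i,\mu_i,\varepsilon_i)\in T$ by $u_i=a_{i,1}$ and
$$\begin{aligned}
&\mu_i(a_{i,m}\otimes a_{i,m'})=a_{i,m+m'}&&\text{if } m,\,m',\,m+m'\in S,\\
&\mu_i(a_{i,|b_j|}\otimes a_{j,b_i})=z_{ij},\quad\varepsilon_j(z_{ij})=1&&\text{if }(i,j)\in P,\\
&\varepsilon_i(a_{i,1})=1&&\text{if }b_i=0.
\end{aligned}$$
All other values on basis vectors are zero. Let $w=(0,0,(e_i))\in W$.

For the first inclusion, define $GL(V)$-equivariant polynomial maps $p_m\colon T\to V$ by
$$p_1(u,\mu,\varepsilon)=u,\qquad p_m=\mu\big(p_{\lfloor m/2\rfloor}\otimes p_{\lceil m/2\rceil}\big)\quad(m\geq 2).$$
By induction, $p_m$ is homogeneous of degree $2m-1$, and at our point $p_m(e_i)=a_{i,m}$ for $m\in S$. Regard
$$\varepsilon_i(u_i)\quad(b_i=0),\qquad\qquad\varepsilon_j\Big(\mu_i\big(p_{|b_j|}(e_i)\otimes p_{b_i}(e_j)\big)\Big)\quad((i,j)\in P)$$
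as polynomials on $T^{\oplus\rho}$. They are invariant under the natural action of $GL(V)$, and they take the value $1$ at $w$. The first has degree $2$ in $e_i$. The second has degree $2|b_j|$ in $e_i$ and $2b_i$ in $e_j$. By Lemma 3.1, their degrees in $\mathcal R(X)$ are twice the classes (4.2). So these classes lie in $\omega(w)$.

For the second inclusion, let $g(\tau)$ be a diagonal one-parameter subgroup of $GL(V)$ with weight $(2m-1)b_i$ on $a_{i,m}$ and weight $-b_j$ on $z_{ij}$. Choose the weights of the remaining basis vectors so that $\det g(\tau)=\tau^{\gamma(H_1)}$. Then $u_i$ and $\varepsilon_i$ have weight $b_i$. So does $\mu_i$, because
$$\big(2(m+m')-1\big)b_i-(2m-1)b_i-(2m'-1)b_i=b_i$$
and, for $(i,j)\in P$,
$$-b_j-(2|b_j|-1)b_i-(2b_i-1)b_j=b_i.$$
Thus $g(\tau)e_i=\tau^{b_i}e_i$ for all $i$.

Extend $g(\tau)$ to $\sigma(\tau)\in G$ by setting $t_l=\tau^{\gamma(H_l)}$ and $s=\tau^{\gamma(\xi)}$. Then $\chi_D(\sigma(\tau))=\tau^{\gamma(D)}$ for all $D$, and so $\sigma(\tau)$ fixes $w$. If $f$ has degree $D$, we get $f(w)=\tau^{-\gamma(D)}f(w)$ for all $\tau$. Hence $f(w)\ne0$ implies $\gamma(D)=0$. $\square$

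*Proof of Theorem 1.1.* Since $k=O_\rho(\log h)$, Lemma 4.1 gives the bound on the dimension and (3). Lemma 4.2 gives (1), and shows that $\mathcal C\subset\operatorname{Eff}(X)$.

Let $\gamma$ be as in (2). From $H_l=D_0-D_l$ and $\xi=D_0+H$ we get
$$|\gamma(\xi_i)|\le h+2(\rho-1)h+2ch=(4\rho+3)h\le2^\ell.$$
By (4.1) we have $\mathcal C\subset\langle\xi_0,\dots,\xi_{\rho-1}\rangle$. So (2) follows from Proposition 4.3 and Lemma 2.1.

Finally, write classes as $\sum\theta_iD_i$. The hyperplanes $\theta_l=j\theta_0$, for $1\le l\le\rho-1$ and $1\le j\le h$, cut $\mathcal C^\circ$ into $(h+1)^{\rho-1}$ regions. By (2) and convexity, the interior of a Mori chamber meets at most one of them. $\square$

*Proof of Corollary 1.2.* Take $\rho=2$ and play the two-ray game starting from the Mori fiber space $X\to\operatorname{Gr}(k,N)$. Since $-K_X$ is ample, every step is $K$-negative. So the game is a Sarkisov link, with one flip for each wall in the interior of the movable cone.

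By Theorem 1.1, the rays $D_0+jD_1$ for $1\le j\le h$ are such walls, and they are hidden. Moreover $h\ge\exp\big((n/C_2)^{1/4}\big)$, and $n$ tends to infinity with $h$. $\square$

## 5. Bounding the walls

Let $X$ be a Fano manifold of dimension $n\ge2$, and let $L$ be an ample line bundle. Put
$$d=L^n,\qquad a=n^{2n}d.$$
We use two standard facts. The divisor $K_X+(n+1)L$ is nef, by Mori's cone theorem. The divisor $K_X+mL$ is base point free for $m>\binom{n+1}2$, by [AS95].

**Lemma 5.1.**

1. *If $\Gamma$ is an effective $\mathbb Q$-divisor and $-K_X-\Gamma$ is nef, then $(X,\Gamma/a)$ is klt.*
2. *There is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)\sim_{\mathbb Q}L/a^2$.*

*Proof.* The divisor $P=K_X+n^2L$ is ample and base point free, and $n^2L-P$ is ample. Intersecting $\Gamma$ with $n-1$ general members of $|P|$ through a point $x$, we get
$$\operatorname{mult}_x\Gamma\le\Gamma\cdot P^{n-1}\le n^{2n-2}\,\Gamma\cdot L^{n-1}\le n^{2n-2}(n+1)d<a.$$
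This proves (1), by [La04, Proposition 9.5.13].

Next, we have
$$n\,(-K_X)^{n-1}\cdot L/a\le n(n+1)^{n-1}d/a<1\le(-K_X)^n.$$
So $-K_X-L/a$ is big, by Siu's criterion [La04, Theorem 2.2.15]. Choose an effective $\Gamma\sim_{\mathbb Q}-K_X-L/a$ and a general effective $\Gamma'\sim_{\mathbb Q}-K_X$. By (1) and Bertini's theorem, $\Delta=\Gamma/a+(1-1/a)\Gamma'$ satisfies (2). $\square$

The next lemma is an explicit instance of the method of [HQZ25, Proposition 3.3]. We write $A_Y$ for the log discrepancy function. The normalized volume of a klt point $y\in Y$ is
$$\widehat{\operatorname{vol}}(y,Y)=\inf_\nu A_Y(\nu)^n\operatorname{vol}(\nu),$$
where $\nu$ runs over the valuations centered at $y$ with finite log discrepancy. By [XZ21, Corollary 1.4], the local fundamental group of the smooth locus has order at most $n^n/\widehat{\operatorname{vol}}(y,Y)$. Taking index one covers, the same number bounds the Cartier index at $y$ of every $\mathbb Q$-Cartier Weil divisor.

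**Lemma 5.2.** *Let $g\colon X\dashrightarrow Y$ be a birational contraction to a $\mathbb Q$-factorial projective variety, and let $\Delta$ be as in Lemma 5.1. Then $(Y,g_*\Delta)$ is klt, and every Weil divisor on $Y$ has Cartier index at most $(na)^n$ at every point.*

*Proof.* If $\Gamma\sim_{\mathbb Q}-K_X$, then $(X,\Gamma)$ and $(Y,g_*\Gamma)$ are crepant to each other. That is,
$$A_X(\nu)-\nu(\Gamma)=A_Y(\nu)-\nu(g_*\Gamma) \tag{5.1}$$
for all valuations $\nu$. Apply this to the sum of $\Delta$ and a general effective $\mathbb Q$-divisor of class $L/a^2$. It shows that $(Y,g_*\Delta)$ is klt.

Let $\nu$ be centered at a closed point $y\in Y$, with $A_Y(\nu)<\infty$. Choosing an effective $\Gamma$ that does not contain the center of $\nu$ on $X$, we get $A_X(\nu)\le A_Y(\nu)$. For an arbitrary effective $\Gamma\sim_{\mathbb Q}-K_X$, Lemma 5.1 and (5.1) then give
$$\nu(g_*\Gamma)\le A_Y(\nu)+(a-1)A_X(\nu)\le aA_Y(\nu).$$

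So for sufficiently divisible $m$, the space $H^0(X,-mK_X)$ injects into the quotient of $\mathcal O_{Y,y}$ by the ideal $\{\nu>maA_Y(\nu)\}$. Letting $m$ tend to infinity, we obtain
$$1\le(-K_X)^n\le a^nA_Y(\nu)^n\operatorname{vol}(\nu).$$
Hence $\widehat{\operatorname{vol}}(y,Y)\ge a^{-n}$. $\square$

The following rationality theorem uses the top cohomology of a fiber, as in Kawamata's bound for the length of extremal curves [Ka91]. The additional point is that the relevant Euler characteristic satisfies a short linear recurrence, even when its period is very large.

**Proposition 5.3.** *Let $(Y,\Delta)$ be a $\mathbb Q$-factorial projective klt pair of dimension $n$, on which every Weil divisor has Cartier index at most $I$ at every point. Let $f\colon Y\to Z$ be a morphism to a projective variety which is not finite. Let $D$ be an $f$-ample Weil divisor, and assume that $-(K_Y+\Delta)\equiv_fqD$. Then*
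$$q\le(n+1)I^3.$$

*Proof.* Let $F$ be an irreducible component of a fiber of $f$, with its reduced structure, of the largest possible dimension $e\ge1$. Choose $1\le r\le I$ such that $rD$ is Cartier at a general point of $F$. Then choose $D'\sim rD$ whose support does not contain $F$.

Let $\psi\colon\widetilde F\to F$ be a resolution such that the $\mathbb Q$-divisor $\Theta=\psi^*(D'|_F)=\sum\theta_j\Theta_j$ has simple normal crossing support. The divisor $\Theta$ is nef and big. By Kawamata–Viehweg vanishing, for $m\geq1$ we have
$$\phi(m):=h^0\big(\widetilde F,K_{\widetilde F}+\lceil m\Theta\rceil\big)=\chi\big(\widetilde F,K_{\widetilde F}+\lceil m\Theta\rceil\big).$$
Since $\Theta$ is big, $\phi(m)>0$ for some $m$.

We claim that $\phi(m)>0$ for some $1\le m\le(n+1)I^2$. Put $\epsilon_j(m)=\lceil m\theta_j\rceil-m\theta_j$. By Riemann–Roch, $\phi$ is a linear combination of functions
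$$m\longmapsto m^s\,\epsilon_{j_1}(m)\cdots\epsilon_{j_t}(m),\qquad s\le n,$$
where $\Theta_{j_1},\dots,\Theta_{j_t}$ have a common point $x$. Indeed, the other terms involve intersection products that vanish.

For some $1\le p\le I$, the divisor $pD'$ is Cartier at $\psi(x)$. Then $p\theta_{j_1},\dots,p\theta_{j_t}$ are integers, so the product $\epsilon_{j_1}\cdots\epsilon_{j_t}$ has period $p$. Denote by $\Sigma$ the shift operator on sequences. It follows that $\phi$ is annihilated by
$$\prod_{p=1}^{I}(\Sigma^p-1)^{n+1}.$$
This is a monic polynomial in $\Sigma$ of degree at most $(n+1)I^2$. If the first $(n+1)I^2$ values of $\phi$ were zero, all its values would be zero. This proves the claim.

Fix $m$ as in the claim, and a non-zero rational $e$-form $\beta$ on $\widetilde F$ with $\operatorname{div}(\beta)+\lceil m\Theta\rceil\ge0$. A local section $u$ of $\mathcal O_Y(-mD')$ is a rational function which is regular at the generic point of $F$. Its pull-back to $\widetilde F$ is either zero or has divisor at least $m\Theta$, hence at least $\lceil m\Theta\rceil$.

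So $u\mapsto\psi^*(u)\beta$, followed by the trace $\psi_*\omega_{\widetilde F}\to\omega_F$, defines a homomorphism
$$\mathcal G:=\mathcal O_Y(-mD')\otimes\mathcal O_F\longrightarrow\omega_F$$
to the dualizing sheaf of $F$. It is non-zero at the generic point. By duality, $H^e(F,\mathcal G)\ne0$.

The fibers of $f$ have dimension at most $e$, so $R^ef_*$ is right exact on coherent sheaves. Therefore $R^ef_*\mathcal O_Y(-mD')\ne0$. On the other hand,
$$-mD'-(K_Y+\Delta)\equiv_f(q-mr)D.$$
If $q>mr$ this class is $f$-ample, and the vanishing theorem for $\mathbb Q$-Cartier Weil divisors on klt pairs [KMM87, Theorem 1-2-5 and Remark 1-2-6] gives $R^ef_*\mathcal O_Y(-mD')=0$. We conclude that $q\le mr\le(n+1)I^3$. $\square$

*Proof of Theorem 1.3.* Of the two Mori chambers adjacent to the wall, let $\lambda$ be the one on which $\gamma\ge0$. We prove that $\gamma(L)\le a^{5n}$. The same argument, applied to the other chamber and to $-\gamma$, then gives $|\gamma(L)|\le a^{5n}$.

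Write $\lambda$ as in (2.1). It is the product of $\operatorname{Nef}(Y)$ and an orthant, so its facets are of two kinds.

In the first case, $\gamma$ is a positive multiple of the coordinate along some $E_i$. The class $g^*g_*L-L$ is a non-negative combination of the $E_i$, as one sees by representing $L$ by an effective $\mathbb Q$-divisor containing none of them. Hence $\gamma(L)\le0$.

In the second case, the wall comes from a facet of $\operatorname{Nef}(Y)$. This facet defines an elementary contraction $f\colon Y\to Z$, and $\gamma$ is a positive multiple of $M\mapsto g_*M\cdot C$, for a curve $C$ contracted by $f$. Choose $M\in\operatorname{Pic}(X)$ with $\gamma(M)=1$. Then $D=g_*M$ is an $f$-ample Weil divisor, and with $\Delta$ as in Lemma 5.1 we have
$$-(K_Y+g_*\Delta)\equiv_f\frac{\gamma(L)}{a^2}\,D.$$
Lemma 5.2 and Proposition 5.3 give
$$\gamma(L)\le(n+1)\,a^2(na)^{3n}\le a^{3n+4}\le a^{5n},$$
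where we used $(n+1)n^{3n}\le n^{4n}\le a^2$ and $n\ge2$.

For the last assertion, choose $\rho$ linearly independent ample line bundles of degree at most $d$, and put $Q=(n^{2n}d)^{5n}$. A homomorphism $\gamma$ is determined by its values on these line bundles. So the walls lie in fewer than $(2Q+1)^\rho$ hyperplanes. These hyperplanes cut the interior of $\operatorname{Eff}(X)$ into at most $(2Q+1)^{\rho^2}\le Q^{2\rho^2}$ convex regions, and each region is contained in a single Mori chamber. $\square$
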